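# When is the boundary of the Milnor fiber of a non-isolated surface singularity a singularity link?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_t$ be the boundary of the Milnor fiber of a reduced non-isolated germ $f$ in $\mathbf C^3$. We determine the irreducible $f$ for which $L_t$ is the link of a normal surface singularity, under a maximal contact condition along a single branch of the singular locus. These germs form one explicit family, which contains $z^2-xy^l$ and gives circle bundles of arbitrarily large genus. The condition cannot be removed. We also give an obstruction valid for all reducible germs, and we settle the question for all germs $z^m-g(x,y)$ and both orientations.

## 1. Introduction.

Michel, Pichon and Weber proved in [M-P-W2] that $L_t$ is a Waldhausen manifold when $f=z^m-g(x,y)$ with $g$ non-reduced. They showed that an irreducible germ of this form gives a lens space only if it is equivalent to $z^2-xy^l$. They also showed that for $z^2-(x^2-y^3)y^l$ neither $L_t$ nor $-L_t$ is the link of a normal surface singularity. Irreducible Hirzebruch germs are treated in [M-P-W1].

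The Waldhausen structure has since been established for all reduced germs by Némethi and Szilárd [N-S] and by Michel and Pichon [M-P], and in wider settings in [F-M] and [C1]. Plumbing algorithms are available ([N-S], [S], [C2]), but they do not identify the germs for which $L_t$ is a singularity link. Apart from lens spaces, [N-S] describes such examples as rare and points to two cones over unicuspidal curves. We obtain the following results.

1) We classify the irreducible *tame* germs for which $L_t$ is a link (Section 6). Tameness puts no bound on the multiplicity. It holds for all germs $z^m-g(x,y)$, all irreducible Newton non-degenerate germs, and all germs with an ordinary double curve.

2) We show that circle bundles of every genus occur among these links, if reducible germs are allowed (Section 5).

3) We give an obstruction for reducible germs, with no further hypothesis (Section 7).

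4) We give the complete answer for $z^m-g(x,y)$, for both orientations (Section 8).

5) We show that the classification fails without tameness: $L_t$ can even be a link which is not a Seifert manifold (Section 9).

Two cases are not classified here: the irreducible germs which are not tame, and the reducible germs which escape the obstruction of Section 7.

## 2. Definitions and statements.

Throughout, $f:(\mathbf C^3,0)\to(\mathbf C,0)$ is reduced, $V=f^{-1}(0)$, and the singular locus $\Sigma$ is a curve. We orient $L_t$ as the boundary of the Milnor fiber. A **link** is an oriented 3-manifold which is orientation preserving homeomorphic to the boundary of a normal surface germ.

Let $\sigma$ be a branch of $\Sigma$. A slice through a generic point of $\sigma$ cuts $V$ along the *transversal curve*. Take coordinates $(y,z)$ in the slice with $\{y=0\}$ not tangent to this curve, and let $z=\zeta_i(y)$ be its Puiseux roots. Recall that $\{z=0\}$ has *maximal contact* if
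$$\min_i \operatorname{ord}\zeta_i=\min_{i\ne j}\operatorname{ord}(\zeta_i-\zeta_j).$$
This is automatic when the curve has several tangents.

**Definition.** The germ $f$ is **tame** if at least one branch $\sigma$ of $\Sigma$ satisfies (A) or (B).

(A) The ideal of $\sigma$ is generated by two germs $y,z$, and $\{z=0\}$ has maximal contact with the transversal curve. If this curve has exactly two tangents, the monodromy along $\sigma$ does not exchange them.

(B) The transversal curve is an ordinary multiple point.

For $z^m-g$, let $g_i$ be a factor of $g$ of multiplicity $n_i\ge2$. If $n_i\neq m$, then (A) holds with the generators $z,g_i$ in a suitable order. If $n_i=m$, then (B) holds.

For an irreducible Newton non-degenerate germ, $\sigma$ is a coordinate axis. If (A) and (B) both failed, a weighted initial form of $f$ in the two other coordinates would be a multiple of a proper power of a non-monomial polynomial. A compact edge of the Newton polyhedron would then be degenerate.

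Consider a Puiseux series in $y$ whose coefficients are Puiseux series in $x$, possibly with poles. Its *leading monomial* $y^\alpha x^\beta$ is found by minimising first $\alpha$, then $\beta$.

**Definition.** Let $p(y,z)$ be a reduced Weierstrass polynomial in $z$, of degree and multiplicity $n\ge1$, with roots $\phi_1,\dots,\phi_n$. The germ $f$ is an **umbrella over $p$** if, in suitable coordinates and up to a unit, it is a Weierstrass polynomial in $z$ with $f(x,0,z)=z^{2n}$, and its roots can be labelled $\zeta_i^\pm$ so that:

1) for $i\ne j$, each $\zeta_i^\pm-\zeta_j^\pm$ has the same leading monomial as $\phi_i-\phi_j$;

2) $\zeta_i^+-\zeta_i^-$ has a leading monomial $y^{\alpha}x^{1/2}$ with $\alpha\ge1$.

For example, $p(y,z)^2-xy^k$ is an umbrella for $k$ large. Completing the square shows that the umbrellas with $n=1$ are the germs equivalent to $z^2-xy^l$, $l\ge2$.

**Theorem 5.1.** If $f$ is an umbrella over $p$, then $L_t$ is a circle bundle with negative even Euler number over the closed orientable surface whose genus is the Milnor number $\mu(p)$. In particular it is a link. For $p^2-xy^k$ the Euler number is $-2nk$.

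**Theorem 6.1.** Let $f$ be irreducible and tame. Then $L_t$ is a link if and only if $f$ is an umbrella. In particular, $L_t$ is a lens space if and only if $f$ is equivalent to $z^2-xy^l$.

**Theorem 7.1.** If $f$ is reducible and $L_t$ is a link, then some component of the trunk (see 4.1) is a solid torus. In particular, some component of $V$ meets $\Sigma$ in a single branch, and every component of $V$ contains this branch.

**Theorem 8.1.** Let $f=z^m-g(x,y)$ with $m\ge2$ and $g$ non-reduced. Then $L_t$ is a link if and only if $f$ is equivalent to $z^2-xy^l$. The manifold $-L_t$ is a link if and only if $g$ is equivalent to $x^ky^l$ with $k,l\ge1$.

## 3. Waldhausen manifolds and links.

Seifert manifolds always have orientable base, and homology has rational coefficients. A connected Seifert manifold with non-empty boundary is **essential** if it is neither a solid torus nor a thickened torus.

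### 3.1 Classical facts.

We use the following facts from [Mu], [N1] and [W].

**(L1)** A link is irreducible.

**(L2)** If a link is a torus bundle over the circle, its monodromy has trace at least $2$.

**(L3)** A closed Seifert manifold with negative rational Euler number is a link. One with positive Euler number can be a link only if its base is a sphere and it has at most two exceptional leaves.

**(L4)** In the link of a cusp singularity, every incompressible torus is isotopic to the fiber and has zero image in $H_1$. In any other link containing an incompressible torus, the nodes of the minimal good resolution give the minimal Waldhausen decomposition, which is unique up to isotopy. Every incompressible torus is then isotopic to a union of leaves. Call a leaf *positive* when it is oriented as the boundary of a curvette. Positive leaves vanish in $H_1$, and any two of them have positive linking number.

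### 3.2 A quadratic form.

We need Neumann's decomposition matrix [N2], in a form which allows adjacent foliations to agree. Let a closed connected oriented manifold $L$ be cut along a non-empty family of tori into essential pieces $v$.

Let $h_v$ be a non-zero multiple of the class of a leaf of $v$. Orient $\partial v$ so that $h_v\cdot\partial\Pi>0$ for a horizontal surface $\Pi$ meeting $h_v$ positively. This orientation does not depend on $h_v$. On each component $T$ of $\partial v$ choose a class $\pi_{T,v}$ with $h_v\cdot\pi_{T,v}=1$. There is a relation $\kappa_vh_v+\sum_T\pi_{T,v}=0$ in $H_1(v)$.

Consider families of classes $\chi_T\in H^1(T)$ such that $u_v=\chi_T(h_v)$ is the same for all $T\subset\partial v$. Put
$$Q=\sum_v u_v\Big(\kappa_vu_v+\sum_{T\subset\partial v}\chi_T(\pi_{T,v})\Big).$$
This number is determined by $u=(u_v)$. It is unchanged if we modify the $\pi_{T,v}$ or rescale the $h_v$, and it changes sign with the orientation of $L$.

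**Proposition 3.1.** $L$ is a link if and only if both of the following hold.

(a) There are signs $\epsilon_v$ such that, on each torus of $\partial v$ glued to a piece $v'$, either $\epsilon_v\epsilon_{v'}\,h_{v'}\cdot h_v>0$, or $\epsilon_{v'}h_{v'}$ is a positive multiple of $\epsilon_vh_v$.

(b) $Q>0$ whenever $u\neq0$.

**Proof.** Let $L$ be a link. The tori are incompressible, and an essential piece has only one Seifert foliation with orientable base, up to isotopy. By (L4), $L$ is not a cusp link, and our decomposition refines the minimal one along unions of leaves. Erasing the additional tori does not change $Q$. Choose $\epsilon_v$ so that $\epsilon_vh_v$ is positive.

Across a bamboo, the intersection number of the positive leaves is the determinant of the bamboo. This gives (a). When the $h_v$ are the positive regular leaves, Mumford's relations give $Q=-D^2$, where $D$ is the divisor with coefficients $u_v$ at the nodes which is orthogonal to the other exceptional curves. This gives (b).

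Conversely, (a) and (b) give a negative definite plumbing graph with positive edges [N2], and Grauert's criterion applies. ∎

### 3.3 Twists and bridges.

Suppose that part of $L$ fibers over the circle, with the leaves transverse to the fibers. We call these fibers *pages*. In this part we normalise $h_v$ to have degree $1$ over the circle. We take for $\pi_{T,v}$ the trace of a page on $T$, oriented as the boundary of its part in $v$. Then $\kappa_v=0$.

On a torus between $v$ and $v'$ we have
$$h_v-h_{v'}=\tau\,\pi_{T,v},$$
and we call $\tau$ the **twist**. Then $h_{v'}\cdot h_v=\tau$, so (a) says that $\tau\ge0$ exactly when $\epsilon_v=\epsilon_{v'}$. The torus contributes $(u_v-u_{v'})^2/\tau$ to $Q$. If $\tau=0$, it imposes $u_v=u_{v'}$ and contributes $0$.

A **bridge** is a thickened torus whose ends $T_\pm$ are glued to the fibered part so that the two page traces $\pi_\pm$ form a basis of its homology. Since $h_\pm\cdot\pi_\pm=1$, the adjacent leaves can be written
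$$h_+=q_+\pi_++c\,\pi_-,\qquad h_-=c\,\pi_++q_-\pi_-$$
with the same $c\ne0$. Put $\chi_\pm=\chi(\pi_\pm)$. The intersection number on $T_+$ and the contribution to $Q$ are
$$h_-\cdot h_+=\frac{q_+q_--c^2}{c},\qquad q_+\chi_+^2+2c\,\chi_+\chi_-+q_-\chi_-^2. \tag{1}$$

If the fibered part is itself a thickened torus, then $L$ is a torus bundle. Its monodromy sends $\pi_+$ to $-\pi_-$ and $h_+$ to $h_-$, so it has trace
$$(q_++q_-)/c. \tag{2}$$

## 4. The trunk and the vanishing zone.

On a set where a function $g$ has no zeros, $[g]$ denotes the class of $\arg g$ in $H^1$.

### 4.1 The trunk.

By [M-P] and [N-S], $L_t=N\cup M$. The **trunk** $N$ is the exterior of the link of $\tilde\Sigma$ in the boundary of the normalisation $\tilde V$, where $\tilde\Sigma$ is the preimage of $\Sigma$. The **vanishing zone** $M$ has one component $M_\sigma$ for each branch $\sigma$. It is the part of $L_t$ in a thin tube around $\sigma$.

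Take the minimal good resolution of $(\tilde V,\tilde\Sigma)$ and contract all curves other than nodes. For each component there are three possibilities.

- There are nodes. The component of $N$ is a union of essential pieces, and adjacent leaves have positive intersection number.
- The pair is a cyclic quotient of $(\mathbf C^2,\{\xi\eta=0\})$. The component is a thickened torus.
- The pair is a cyclic quotient of $(\mathbf C^2,\{\xi=0\})$. The component is a solid torus.

In every case, each branch of $\tilde\Sigma$ is the axis $\{\xi=0\}$ of a cyclic quotient chart $(\xi,\eta)$. In the first case $\{\eta=0\}$ is a node. On the corresponding boundary torus, the page trace defined below is a positive multiple of the $\xi$-circle.

Let $\lambda$ be the class of the $\eta$-circle. In the three cases it is, respectively, a positive multiple of the leaf of the nearest node, the meridian of the other branch, and the meridian of the solid torus. If $g=\xi^i(g_0(\eta)+O(\xi))$ with $g_0\ne0$, then on this torus
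$$[g](\lambda)=\operatorname{ord}g_0. \tag{3}$$

### 4.2 The vanishing zone.

We make the carrousel in family of [M-P] explicit by means of the tree of roots of Kuo and Lu [K-L]. For quasi-ordinary germs, compare [K-M].

Fix $\sigma$ and coordinates $(x,x_2,x_3)$ such that $x$ has the smallest order $e$ on $\sigma$. Then $s=x^{1/e}$ parametrises $\sigma$. Let $y,z$ be either generators of the ideal of $\sigma$, or the functions $x_2-x_2(s)$ and $x_3-x_3(s)$. Assume that $\{y=0\}$ is not tangent to the transversal curve, and let $m$ be the multiplicity of this curve. Near $\sigma\setminus\{0\}$, the functions $(s,y,z)$ are coordinates, and
$$f=\text{unit}\cdot s^\gamma\prod_{i=1}^m(z-\zeta_i).$$

The $\zeta_i$ are convergent fractional power series in $s$ and $y/s^K$ for $K$ large. Indeed, after rescaling $z$ and $y$ by high powers of $s$, Weierstrass preparation applies and the discriminant becomes a monomial times a unit. One then uses the Jung–Abhyankar theorem.

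We may take $M_\sigma=\{f=t,\ |s|=\varepsilon,\ |y|\le\theta\}$ near $\sigma$, with $|t|\ll\theta\ll\varepsilon$. It is fibered by $\arg s$. The **slope** of a class $h$ is $[y](h)/[s](h)$. The group $\Gamma=\mathbf Z^2$ generated by the $s$-loop and the $y$-loop permutes the roots.

The set $C_0$ of all roots is the first **cluster**. For a cluster $C$, let $\rho_C=y^{\alpha_C}s^{\beta_C}$ be the first monomial at which its roots do not all agree, and let $\zeta_C$ be the sum of the earlier terms. Let $w_i$ be the coefficient of $\rho_C$ in $\zeta_i\in C$. The *children* of $C$ are the classes of roots with the same $w_i$. A child with at least two roots is again a cluster. We write $\rho_0,\alpha_0,\beta_0$ for the data of $C_0$.

The substitution $z=\zeta_C+\rho_Cw$ gives $f$ the leading term
$$\text{const}\cdot y^{a_C}s^{b_C}\prod_{\zeta_i\in C}(w-w_i).$$
For $C_0$ we have $(a,b)=(m\alpha_0,\gamma+m\beta_0)$. Passing from $C$ to a child cluster $C'$ adds $|C'|\,(\alpha_{C'}-\alpha_C,\beta_{C'}-\beta_C)$ to $(a,b)$.

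**Proposition 4.1.** $M_\sigma$ is a union of possibly disconnected Seifert manifolds $M_C$, one for each $\Gamma$-orbit of clusters, with the following properties.

1) The leaves of $M_C$ are transverse to the pages and have slope $r_C=-b_C/a_C$. The function $y$ vanishes only in the interior of $M_{C_0}$.

2) The components of $M_C$ are essential, with one possible exception. If $\alpha_0=1$ and $C_0$ has two children, the components of $M_{C_0}$ may be thickened tori. We call them **collars**.

3) For each child $C'$ of $C$, every component of $M_C$ has at least one *outer* torus $T$ attached to $C'$. There it is glued to $M_{C'}$, or to the trunk if $|C'|=1$. The classes $[s],[y]$ form a basis of $H^1(T)$. The value of $[y]$ on the page trace, oriented from $M_C$, is positive and depends only on $C'$. Hence the twist between $M_C$ and $M_{C'}$ has the sign of $r_C-r_{C'}$.

4) The components of $\partial M_\sigma$ correspond to the $\Gamma$-orbits of roots.

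**Proof.** In each region below $f$ is a small perturbation of its leading term, which we may substitute for $f$ by transversality.

Let $w$ range in a large disc with small discs around the $w_i$ removed. The equation $f=t$ determines $|y|$ and imposes one linear relation on $\arg y$ and $\arg s$. The solutions with $w$ constant are the leaves of $M_C$, and they have the stated slope. A page has a finite unramified covering in common with this disc with holes. There are at least two holes, so the components of the page have negative Euler characteristic.

Between $M_C$ and a child $C'$, the germ $f$ is close to a monomial in $s,y$ times $(z-\bar\zeta)^{|C'|}$, where $\bar\zeta$ is the mean of the roots in $C'$. This region is an unramified covering of a thickened torus in the $(s,y)$-plane, and $|y|$ increases as one moves away from $M_C$. Its components are isomorphic coverings, and there is only one if $|C'|=1$. This gives 3) and 4).

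For $C_0$ we add the region where $|w|$ is large. It consists of solid tori around $\{y=0\}$. With $Z=z-\zeta_{C_0}$, the manifold $M_{C_0}$ is modelled on
$$s^\gamma\prod_i(Z-w_i\rho_0)=t. \tag{4}$$
Write $\alpha_0=a'/a''\ge1$ in lowest terms, and let $\nu\ge\max(2,a'')$ be the number of children. The quasi-homogeneous page covers an orbifold of Euler characteristic $1/a'-(\nu-1)/a''$. This is negative unless $\alpha_0=1$ and $\nu=2$. In that case the page is a union of annuli. This gives 2). ∎

### 4.3 Consequences of tameness.

Suppose that $\sigma$ satisfies (A) or (B). In case (A) we use the given generators $y,z$. In case (B) we use $x_2-x_2(s)$ and $x_3-x_3(s)$. If there are several tangents, we replace $y,z$ by generic constant linear combinations. Then every root has leading monomial $y$, and $\beta_0\ge0$.

Call a child of $C_0$ **good** if its roots have leading monomial $y^{\alpha_0}s^{\beta'}$ with $\beta'\le\beta_0$.

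**Lemma 4.2.** Assume also that $f$ is irreducible.

1) We have $\gamma\ge0$. If $\Gamma$ is transitive on the roots, then $\gamma+m\beta_0\ge0$.

2) Some child of $C_0$ is good, and all are good if there are several tangents. On a torus attached to a good child, the leaf $h_0$ of $M_{C_0}$ satisfies $[z](h_0)\le0$. On this torus and beyond it in $M_\sigma$, the function $z$ has no zeros and $[z]$ is positive on the outer page traces.

3) On each torus of $\partial M_\sigma$ we have $[s](\lambda)>0$, $[y](\lambda)\ge0$ and $[z](\lambda)\ge0$. All three inequalities are strict if the trunk has nodes.

4) In case (A), if the trunk is a solid torus and $[y](\lambda)=0$, then $\gamma=0$.

**Proof.** 1) In case (B), $f$ is holomorphic in $(s,y,z)$ and $\beta_0\geq0$, so both claims hold.

In case (A), a germ vanishing on $\sigma$ lies in $(y,z)$. Repeated division gives $f\equiv az^m \pmod y$ with $a$ holomorphic, and $\gamma=\operatorname{ord}_s(a|_\sigma)\geq0$. If $\Gamma$ is transitive, all roots have the same leading monomial $y^{\alpha_0}s^{\beta'}$, and $\beta'\le\beta_0$. Dividing $f$ by $y^{m\alpha_0}$ modulo $z$ in the same way gives $\gamma+m\beta'\ge0$.

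2) By maximal contact every root has $y$-order at least $\alpha_0$. The roots whose leading monomial comes after $\rho_0$ lie in a single child, and every other child is good. Beyond a good child we have $[z]=\alpha_0[y]+\beta'[s]$. Therefore
$$[z](h_0)\le\alpha_0r_{C_0}+\beta_0=-\gamma/m\le0.$$

3) For $x$, and for $y,z$ in case (A), apply (3). Note that a node is mapped to the origin. In case (B), $z$ vanishes to first order along $\xi=0$, with coefficient $\partial_\xi x_3-(dx_3/dx)|_\sigma\,\partial_\xi x$. This coefficient is bounded, and it tends to $0$ with $\eta$ if $\{\eta=0\}$ is mapped to the origin. The same holds for $y$.

4) By (3), $y$ vanishes on $V$ only along $\sigma$. If $a(0)=0$, the set $\{a=y=0\}\subset V$ would contain a curve other than $\sigma$. ∎

The inequality $[s](\lambda)>0$ does not use tameness and holds along every branch.

## 5. Umbrellas.

### 5.1 Folds.

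Let $v$ be a piece of the vanishing zone with one outer torus, and fill this torus along a slope $r$ different from the slope $r_v$ of its leaves. In the filled piece $\hat v$ we have
$$h_v=q\,\pi,\qquad q=(r_v-r)/[y](\pi),$$
where $\pi$ is the outer page trace. Thus $\kappa_{\hat v}=1/q$. If $\hat v$ is closed, its Euler number has the sign of $-q$.

Call $\hat v$ a **fold** if it is a thickened torus. Then $v$ has two inner tori. They have the same twist $\tau$, and $\pi=\pi_++\pi_-$. So $\hat v$ is a bridge with $c=q$ and $q_\pm=q+\tau$. It contributes
$$q(\chi_++\chi_-)^2+\tau(\chi_+^2+\chi_-^2) \tag{5}$$
to $Q$. If $r'$ is the slope of the leaves $h_\pm$, then
$$r'-r=(2q+\tau)\,[y](\pi_+),\qquad h_++h_-=(2q+\tau)\,\pi. \tag{6}$$

### 5.2 Proof of Theorem 5.1.

Let $\sigma$ be the $x$-axis, so that $s=x$. The smallest clusters are the pairs $\{\zeta_i^\pm\}$. All other clusters have $\beta_C=0$, so, by induction from $C_0$, the $x$-loop preserves each cluster. It exchanges the two roots of each pair.

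*The trunk.* On $V$, the function $y$ vanishes only along $\sigma$. For $0<|y_0|\ll\varepsilon$, the curve $\{f=0,\ y=y_0,\ |x|\le\varepsilon\}$ covers a disc $2n$ times and has $n$ boundary circles. By the leading monomials, its discriminant has $n$ zeros in the disc.

If $\delta$ is the total delta invariant of this curve, its normalisation has Euler characteristic $n+2\delta$. So the curve is a disjoint union of $n$ smooth discs. Hence $\Sigma=\sigma$. The trunk is fibered by $\arg y$ with these discs as fiber, so it is a union of solid tori with meridians of slope $0$.

*The vanishing zone.* Put $P=\prod_i\big(z-\frac12(\zeta_i^++\zeta_i^-)\big)$. Away from the pieces of the pairs, $f$ is close to $P^2$, and the leaves have slope $0$ and meet a page once. This part of $M$ is therefore two copies of $S^1\times G$, given by $P\approx\pm\sqrt t$. Here $G$ is the Milnor fiber of $p$, because the roots of $P$ and of $p$ have the same contact orders. When $n=1$, these two copies are the solid tori around $\{y=0\}$.

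An orbit of $n_i$ pairs gives, up to a constant, the piece
$$P^2-xy_1^{l_i}=t,\qquad y_1=y^{1/n_i},$$
where $l_i$ is a positive integer. The functions $(P,\arg y_1)$ identify it with the product of a disc with two holes and a circle. Along the meridian of the trunk, $y_1$ is constant and $P$ turns once. So the filled piece is a fold, with $\tau=1/l_i$.

By (6), $2q+\tau=0$ and $h_+=-h_-$. Thus $L_t$ is a circle bundle over the double of $G$, which has genus $\mu(p)$. Take $u=\pm1$ on the two halves. Then $\chi_\pm=\pm l_i$ and (5) equals $2l_i$. So the Euler number is $-2\sum l_i$. For $p^2-xy^k$ we have $l_i=kn_i$. ∎

**Remark.** The germs $p^2-xy^k$ belong to Sigurðsson's family, so their plumbing graphs can also be computed with the algorithm of [S].

## 6. Which tame germs give a link?

We prove the converse of Theorem 5.1. In this section $f$ is irreducible, $\sigma$ satisfies (A) or (B), and $L_t$ is a link.

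**Proposition 6.2.** The trunk is a solid torus.

**Proof.** Suppose not. If $N$ is a thickened torus, it is a bridge, and $c>0$ because $[s](\lambda)>0$.

Suppose first that there is no essential piece. Then $N$ is a bridge and $M$ is a collar. Parts 2) and 3) of Lemma 4.2 give $q_\pm\le0$. By (2), this contradicts (L2).

So Proposition 3.1 applies, with each thickened torus regarded as a cutting torus. We make two claims.

(i) All signs $\epsilon_v$ can be taken equal to $+1$.

(ii) On each torus $T\subset\partial M_\sigma$, the leaf $k$ of the first essential piece beyond $T$ satisfies $[s](k)>0$ and $[z](k)>0$.

Suppose that $N$ has nodes. They all have the same sign, say $+1$. Their leaves can be normalised on $\partial M$, so twists are defined there too. If some pieces had sign $-1$, the tori separating them from the other pieces would have negative twist. Taking $u=1$ on these pieces and $u=0$ elsewhere would give $Q<0$. This proves (i), and (ii) is Lemma 4.2, 3).

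Suppose that $N$ is a bridge, and that the essential pieces at its ends have opposite signs. By (a) and (1), either $q_+q_-<c^2$, or both $q_\pm$ are negative. In both cases the contribution of the bridge is negative for some $\chi$. Put $u=\chi(h_+)$ on all pieces with the sign of the first end, and $u=\chi(h_-)$ on the others. The remaining contributions are at most $0$, which contradicts (b).

So the two ends have the same sign, and (i) follows as before. By (a), either both $q_\pm$ are positive or the form in (1) is negative definite. The vector $u\equiv1$ excludes the second case. On $T_+$ we have $k=c\pi_++q_-\pi_-$, where $\pi_-$ is a positive multiple of $\lambda$ and $[z](\pi_+)>0$. The same holds on $T_-$. This proves (ii).

By (i), all twists are non-negative. Take a component of $M_{C_0}$ and an outer torus attached to a good child. Let $k$ be the normalised leaf of the first essential piece beyond this torus. Follow outer tori from there to $\partial M_\sigma$. By Lemma 4.2, 2), the value of $[z]$ on the successive leaves does not increase. By (ii) its last value is positive. Hence
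$$[z](k)>0\ge[z](h_0).$$
So the twist between $h_0$ and $k$ is negative. This is impossible if the component is essential. If it is a collar, both children are good. The twist across it is then the sum of two negative twists, which is also impossible. ∎

Now $\partial M$ is connected. So $\Sigma=\sigma$ and $\Gamma$ is transitive on the roots. The orbits of clusters form a chain of *levels* $0,1,2,\dots$, with data $M_j,r_j,\alpha_j,\beta_j$. Let $r$ be the slope of the meridian of the trunk. Lemma 4.2 gives
$$r_0\le0\le r. \tag{7}$$

In the next two lemmas, $X$ is a component of $M_0\cup\dots\cup M_j$ with connected boundary, and $\hat X$ is its filling along the slope $r$. Note that $v=X\cap M_j$ is a single essential piece.

**Lemma 6.3.** Suppose that $j=0$ and $r_0\ne r$, and that $\hat X$ has base a sphere and at most two exceptional leaves. Then $\gamma=r=0$, $\beta_0>0$, the cluster $C_0$ has two children, and $\hat X\neq S^3$.

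**Proof.** The group $\Gamma$ permutes the $\nu$ values $w_i$ transitively by rotations. Up to constants, (4) therefore reads
$$s^\gamma(Z^\nu-s^{\nu\beta_0}y^l)^{m/\nu}=t,\qquad l=\nu\alpha_0\ge\nu.$$
Write $\gamma\nu/m=A/\kappa$ in lowest terms and put $s=s_1^\kappa$. Then $X$ is given by
$$s_1^AZ^\nu-s_1^By^l=t',\qquad B=A+\kappa\nu\beta_0.$$
By Lemma 4.2, $A\ge0$ and $B\ge0$.

The function $R=s_1^AZ^\nu$ is constant on leaves. It presents the base of $X$, which is a disc, as a Galois covering of a disc, of some degree $d$, branched at most over $0$ and $t'$. A point of ramification index $\iota$ over $0$ is a leaf of order $\nu/\iota$. Over $t'$ the order is $l/\iota$.

By the Riemann–Hurwitz formula, one of these two values is unramified and the other is totally ramified. The unramified value gives $d$ exceptional leaves. So either $d=1$, or $d=\nu=2$ and both exceptional leaves have order $l$.

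In both cases $X$ already has two exceptional leaves. So the meridian $\mathfrak m$ of the filling meets a leaf once, and $[R](\mathfrak m)=\pm d$. With $n=[s_1](\mathfrak m)>0$ we obtain
$$d=Bn+l\,[y](\mathfrak m)=An+\nu\,[Z](\mathfrak m). \tag{8}$$

If $l>\nu$, then (8) forces $r=0$. There is only one tangent, so (A) holds, and Lemma 4.2, 4) gives $\gamma=0$. Then $A=0$, $d=\nu=2$ and $\beta_0>0$.

If $l=\nu$, there are several tangents and $\beta_0\ge0$. As $\Gamma$ does not fix $\rho_0$, we have $\beta_0>0$. So $B>0$ and $[Z](\mathfrak m)>0$. Now (8) again gives $r=0$, $A=0$ and $d=\nu=2$.

In both cases $\pi_1(\hat X)$ maps onto $\mathbf Z/l$. ∎

Suppose now that $j>0$ and $r_j\ne r$. If $\hat v$ is a solid torus, the class $[y]-r[s]$ extends over it, so its meridian has slope $r$. Then $\hat X=\hat X'$, where $X'$ is the closure of $X\setminus v$, and we say that $v$ is *absorbed*. If $\hat v$ is not a solid torus, then $\hat X$ contains an incompressible torus.

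**Lemma 6.4.** $\hat X$ is never $S^3$. If $r_j=r$, it is not irreducible.

**Proof.** We use induction on $j$. If $r_j\neq r$, apply Lemma 6.3 or the preceding remark.

If $r_j=r$, the filling kills the leaf of $v$. If the base of $v$ has positive genus, or a component of $X\setminus v$ has two or more boundary tori, then $\hat X$ contains a non-separating sphere. Otherwise $\hat X$ is a connected sum. It has one non-trivial lens space for each exceptional leaf of $v$, and one summand $\hat X'$ for each component $X'$ of $X\setminus v$. Since $v$ is essential, there are at least two summands. By induction none of them is $S^3$. ∎

**Proof of Theorem 6.1.** We have $L_t=\hat M$. Absorb pieces as long as possible. By (L1) and Lemma 6.4, we reach a level $j$ with $r_j\ne r$ such that $L_t$ is the filling of $M_0\cup\dots\cup M_j$ along the slope $r$. Moreover $j=0$, or $\hat M_j$ is essential, or $\hat M_j$ is a fold.

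*Step 1: the slopes do not increase.* We claim that $r_{i-1}\ge r_i$ for $1\le i<j$, and also for $i=j$ if $\hat M_j$ is essential.

If $M_{i-1}$ consists of essential pieces and $r_{i-1}<r_i$, take $u=1$ on the levels below $i$ and $u=0$ elsewhere. This gives $Q<0$, a contradiction.

Otherwise $i=1$ and $M_0$ consists of collars. Then $\alpha_0=1$, and the two children of $C_0$ are clusters exchanged by the $s$-loop. By tameness there are more than two tangents. So $\alpha_1=1$ and $\beta_1>\beta_0$, which gives $r_0>r_1$. This last argument also applies when $j=1$ and $\hat M_1$ is a fold.

*Step 2: the three cases.*

Suppose that $\hat M_j$ is essential. The vector $u\equiv1$ gives $Q=1/q$, so $r_j>r$. With Step 1, this contradicts (7).

Suppose that $j=0$. By (7), $q<0$, so the Euler number is positive. By (L3), Lemma 6.3 applies. Since $\gamma=0$, the manifold $M_0$ has $m/2$ components. It is connected, so $m=2$.

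Suppose that $\hat M_j$ is a fold. If $j=1$ and $M_0$ is a collar, then $\tau>0>q$ by Step 1 and (7). The trace (2) is then $2+2\tau/q<2$, which contradicts (L2). So the pieces adjacent to the fold are essential.

Take $\chi_\pm=1$ and $u\equiv2q+\tau$. Then $Q=2(2q+\tau)$, so $2q+\tau\ge0$. By (6), (7) and Step 1,
$$r_0=\dots=r_{j-1}=r=0.$$
It follows that $\gamma=0$. In case (A) this is Lemma 4.2, 4). In case (B) it follows from $\gamma+m\beta_0=0$. Hence $\beta_0=\dots=\beta_{j-1}=0$. As $\Gamma$ does not fix $\rho_0$, the exponent $\alpha_0$ is not an integer, so we are in fact in case (A).

Let $k\ge2$ be the size of the clusters of level $j$. Let $P$ be the product of the factors $z-\bar\zeta$, where $\bar\zeta$ runs over the means of these clusters. On $M_0\cup\dots\cup M_{j-1}$ the germ $f$ is close to a constant times $P^k$. So this manifold has at least $k$ components. It has only two boundary tori, so $k=2$ and there are two components.

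Now take $\chi_\pm=\pm1$, and $u=\pm\tau$ on the two components. Since $\tau=-2q\ne0$ and $Q=2\tau$, we get $\tau>0$. Thus $r_j<0$, that is, $\beta_j>0$.

*Step 3: the normal form.* In both surviving cases $\gamma=r=0$, and the roots fall into pairs. The difference within a pair has leading monomial $y^\alpha s^\beta$ with $\beta>0$. All other differences have $s$-exponent $0$. The $s$-loop therefore preserves each pair, so $2\beta\in\mathbf Z$.

Let $J$ be the Jacobian of $(x,y,z)$ with respect to $(x,x_2,x_3)$. The residue form $dx\wedge dy/(Jf_z)$ is holomorphic and nowhere zero on $V\setminus\sigma$. In the chart $(\xi,\eta)$ of the trunk, it is therefore a power of $\xi$ times a unit times $d\xi\wedge d\eta$.

Put $n=[s](\lambda)$. Since $r=0$, the leading $\xi$-coefficients of $dx\wedge dy$, $J$ and $f_z$ have $\eta$-orders $ne-1$, $n\operatorname{ord}_sJ$ and $n\beta$. Hence
$$e-\operatorname{ord}_sJ-\beta=1/n.$$

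In case (A), the Lê–Greuel formula [L] gives $\operatorname{ord}_sJ=\mu(\sigma)+e-1$. So $\mu(\sigma)+\beta<1$. Thus $\sigma$ is smooth and $\beta=1/2$.

In case (B), we have $J=1$ and $j=0$. Equation (8) gives $\beta n=1$, and $\beta$ is not an integer. So $\beta=1/2$, $n=2$ and $e=1$.

In both cases $(x,y,z)$ are coordinates at the origin. Since $\gamma=0$, the germ $f$ is a unit times a Weierstrass polynomial which equals $z^m$ on $\{y=0\}$. For a fixed small $x\neq0$, the means of the pairs are the roots of a plane curve germ $p$. So $f$ is an umbrella over $p$.

Finally, a lens space is a link, and by Theorem 5.1 an umbrella gives a lens space exactly when $\mu(p)=0$. **End of proof of Theorem 6.1.**

## 7. Reducible germs.

**Proof of Theorem 7.1.** Let $f=f_1\cdots f_k$ with $k\ge2$, and let $N_i$ be the component of the trunk given by $V_i=f_i^{-1}(0)$. The classes $[f_j]$ are defined on all of $L_t$, and their sum is zero. Suppose that $L_t$ is a link and that no $N_i$ is a solid torus. Then all tori of our decomposition are incompressible.

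For $j\ne i$, the class $[f_j]$ is positive on the leaves of any node of $N_i$. By (L4) there are no nodes, so each $N_i$ is a bridge. Let $\pi_i^\pm$ be its page traces. The numbers $[f_j](\pi_i^\pm)$ are non-negative, and they are not both zero because $V_i\cap V_j$ is a curve. By (L4), the kernel of $H_1(N_i)\to H_1(L_t)$ is spanned by a positive leaf $k_i$.

We claim that both numbers are positive. Suppose that $[f_j](\pi_i^-)=0$ for some $j\neq i$. Then $k_i$ is proportional to $\pi_i^-$, so the same holds for all $j\ne i$. The corresponding branch $\sigma$ lies only on $V_i$, and $[f_j]$ is a positive multiple of $[s]$ on $M_\sigma$. By (L4), $M_\sigma$ has no essential piece. It is thus a collar joining the two ends of $N_i$. This gives $[f_j](\pi_i^+)=0$, a contradiction.

Label the ends so that $k_i=a_i\pi_i^--b_i\pi_i^+$ with $a_i,b_i>0$. Then $[s](k_i)$ is positive on the end $T_i^+$ and negative on the end $T_i^-$.

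Give each collar the foliation of an adjacent piece. Let $M^+$ and $M^-$ be the parts of $M$ where $[s]$ is positive and negative, respectively, on the positive leaves. Then $T_i^\pm\subset\partial M^\pm$. By Proposition 3.1, the tori between $M^+$ and $M^-$ have negative twist.

Let $K$ be a positive leaf inside $M^+$. Let $\chi\in H^1(L_t\setminus K)$ be given by intersection with a rational 2-chain bounded by $K$. By (L4), $\chi$ is positive on positive leaves. This remains true if we add a combination of the $[f_j]$.

The matrix $([f_j](\pi_i^+))_{i,j}$ has zero row sums and positive off-diagonal entries. By the maximum principle it induces an automorphism of $\mathbf Q^k$ modulo constant vectors. We may therefore assume that all the $\chi(\pi_i^+)$ are equal.

On a torus between $v\subset M^+$ and $v'\subset M^-$ we have $\chi(h_v)>0>\chi(h_{v'})$, so $\chi(\pi_{T,v})<0$. Let $S\le0$ be the sum of these numbers. Evaluating $\chi$ on the boundaries of the pages of $M^+$ and $M^-$ gives
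$$\sum_i\chi(\pi_i^+)+S=[s](K)>0,\qquad \sum_i\chi(\pi_i^-)=S\le0.$$
The first relation gives $\chi(\pi_i^+)>0$ for all $i$. Since $\chi(k_i)>0$, we get $\chi(\pi_i^-)>0$ for all $i$. This contradicts the second relation. ∎

## 8. The germs $z^m-g(x,y)$.

**Proof of Theorem 8.1.** The $m$-th roots of unity act on $z$. They permute transitively the components of $N$, and also the boundary tori of each $M_\sigma$. By Proposition 6.2 and Theorem 7.1, $L_t$ is not a link unless the components of $N$ are solid tori.

Suppose that $N$ has nodes. Put $u=1$ on the regular leaf of each node. On a torus of $\partial M_\sigma$, take the multiple of $[s]$ compatible with this value. By symmetry it is the same multiple on all these tori, and we use it throughout $M_\sigma$.

Then $M$ contributes $0$ to $Q$. The class $[s]$ kills the meridians of $\tilde\Sigma$. So, as in Proposition 3.1, $Q=-D^2>0$ for a non-zero exceptional divisor $D$ on the resolution of $\tilde V$. Hence $-L_t$ is not a link.

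Suppose that $N$ has no nodes. Let $g'$ be the product of the distinct multiple factors of $g$. Let $\iota$ be its intersection number with the product of the simple factors. The Milnor fiber of $g'$ on $\tilde V$ is the fiber of a fibration of $N$, so it is a union of discs or annuli. Its Euler characteristic gives
$$m(1-\mu(g'))-(m-1)\iota\ge0.$$
There are three possibilities.

1) *$g$ is equivalent to $y^l$.* Then $L_t$ is a connected sum of $(m-1)(l-1)$ copies of $S^1\times S^2$. By (L1), neither $L_t$ nor $-L_t$ is a link.

2) *$g'=y$ and $m=\iota=2$.* Then $N$ is a bridge with $c>0$, and $q_+=q_-$ by symmetry. The zone $M$ is the single piece $z^2-x^2y^l=t$, of slope $-2/l$. The class $[y]$ is defined on all of $N$ and takes the same positive value on $\pi_+$ and $\pi_-$. So $q_\pm<-c$.

If $l=2$, we obtain a torus bundle of trace less than $-2$, and (L2) applies. If $l>2$, the essential piece $M$ is glued to itself with $h_-\cdot h_+>0$, by (1). Then $-L_t$ violates (a).

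3) *$g$ is equivalent to $x^ky^l$ with $k,l\geq1$.* The circle action with weights $(l,-k,0)$ makes $L_t$ a Seifert manifold. The boundary of $\{x=0\}$ is a union of negatively oriented leaves, and $[x]$ is positive on the regular leaves. So leaves have negative linking number, and the Euler number is positive. Thus $-L_t$ is a link.

If $L_t$ is also a link, then $H_1(L_t)=0$ by (L3). So $f$ is irreducible, since a proper factor would give a non-zero class $[f_j]$. Theorems 6.1 and 5.1 show that $f$ is equivalent to $z^2-xy^l$. Conversely, this germ gives a link by Theorem 5.1. ∎

## 9. An example which is not tame.

Put
$$U=xz+y^2,\qquad W=yU-z^2,\qquad P=xU^2+2yzU-z^3.$$
Then $zP=U^3-W^2$.

**Proposition 9.1.** For $k$ large, the germ $f=P^2-zU^k$ is irreducible and its singular locus is the $x$-axis. The manifold $L_t$ is a link whose minimal Waldhausen decomposition has two pieces.

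**Proof.** On $V$, the function $U$ vanishes only along the $x$-axis. For $c\ne0$ small, $(z,W,P)$ identifies the surface $\{U=c\}$ with $\{zP=c^3-W^2\}$. The inverse is given by $y=(W+z^2)/c$ and $x=(P-2cyz+z^3)/c^2$.

On $\{f=0,\ U=c\}$, inside a Milnor ball, we have
$$|P|\le|c|^{k/2},\qquad z=P^2/c^k,\qquad W=\pm\sqrt{c^3-P^3/c^k}.$$
These formulas define two disjoint smooth discs, along which $f$ vanishes simply. By the maximum principle, their part in the ball is a union of discs. So $\Sigma$ is the $x$-axis, and the trunk is a union of solid tori whose meridians are killed by $[U]$.

Substituting $z=(U-y^2)/x$, one finds that the two roots of $P$ along $\Sigma$ satisfy
$$U=x^{-2}y^3\pm x^{-3}y^{7/2}+\cdots.$$
So the meridians have slope $r=2/3$. The four roots of $f$ form two pairs, one near each root of $P$. We have $\gamma=6$ and $\rho_0=y^{7/2}x^{-4}$, hence $r_0=5/7$. The manifold $M_0$ consists of the two essential pieces $P\approx\pm\sqrt t$.

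With $y_1=y^{1/2}$, the piece $M_1$ is
$$P^2+x^{-(2k+1)}y_1^{6k+4}=t.$$
The four roots are conjugate, so $f$ is irreducible. The two exponents are coprime, so $P$ makes $M_1$ a circle bundle over a disc with two holes. Along the meridian, $(x,y_1,P)$ have degrees $(6,2,1)$. So $\hat M_1$ is a fold. Finally,
$$r_1=\frac{2k+1}{3k+2}<r=\frac23<r_0=\frac57.$$

Thus $\tau>0$ and, by (6), $2q+\tau>0$. The form (5) is positive definite. By (1), the leaves $h_\pm$ are not proportional. Since the torus separates $L_t$, the signs in (a) can be chosen. Proposition 3.1 shows that $L_t$ is a link with two Seifert pieces. ∎
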